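\documentclass[reqno,12pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\gp}{\mathsf{GP}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\numberwithin{definition}{section}

\begin{document}
\title{A Proof by Diagonals of the Graph Paper Trace Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by one-variable calculus along diagonal lines, of
Strichartz's characterization of functions of finite energy in the plane by the
$H^{1/2}$ norms of their traces on nested square grids. The proof yields an
identity: the corner terms in these norms increase to exactly twice the energy.
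It follows that the norms converge as the grid is refined.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The energy of a function on the plane is the integral
\begin{equation}\label{eq:energy}
  \cE(F)=\int_{\dR^2}|\nabla F|^2\,dxdy,
\end{equation}
and we write $H^1(\dR^2)$ for the space of locally $L^2$ functions for which it
is finite. Such a function has a trace on every line, and hence on the ``graph
paper'' $\gp_\delta$, the union of the lines $x\in\delta\dZ$ and
$y\in\delta\dZ$. Strichartz \cite[Theorem 4.1]{S} proved that, for an integer
$m\geqslant2$, a consistent family of functions on the graph papers $\gp_{m^n}$
comes from a function of finite energy if and only if certain $H^{1/2}$ norms
are bounded uniformly in $n$. These norms contain a double integral for each
edge and a single integral for each pair of edges that meet. Integrals of the
second kind are familiar as compatibility conditions at the corners of a polygon
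\cite[Section 1.5]{Gr}.

The proof in \cite{S} rests on a description of the trace space of a single graph
paper. This is derived from the half-plane case, treated by the Fourier transform
and the Poisson integral, by means of a conformal map to the disk and a Lipschitz
map to the square. The data are then extended harmonically at each scale, a
weakly convergent subsequence is extracted, and a second Fourier computation
identifies the traces of the limit. Leoni and Tice \cite{LT} have since
generalized the results of \cite{S} on strips, but we know of no other proof of
the graph paper theorem.

Our proof needs none of these steps, and in particular it uses no extension
theorem for $H^{1/2}$. The observation behind it is that a line of slope $\pm1$
crosses graph paper by cutting off one corner after another. As a result, the
corner terms of the norm are exactly the energies of the piecewise linear
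interpolants of the data along these lines. By the Pythagorean theorem the
interpolants converge as the paper is refined. The two slopes give two functions,
each with one derivative in $L^2$. They coincide, because they agree on a dense
set of horizontal lines, and this is the function we want. The opposite
implication follows from the Cauchy--Schwarz and Hardy inequalities on the same
lines.

The one-variable ingredients are classical. The convergence of the interpolants
is F.~Riesz's characterization of functions with derivative in $L^2$ \cite{R}, and
the use of Hardy's inequality for traces is standard in the theory that goes back
to Gagliardo \cite{Ga}. What we add is the reading of the corner terms as Riesz
sums. It produces an increasing sequence of approximate energies, like the one in
Kigami's construction on the Sierpinski gasket \cite{K}, and it shows that the
trace norms have a limit, a point left open in \cite[Section 4]{S}.

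In section \ref{sec:2} we define the norm and rewrite its corner terms. Section
\ref{sec:3} contains the trace inequality, and section \ref{sec:4} the
characterization. Section \ref{sec:5} is not needed for the characterization.
There we use diagonals to write down an extension operator for a single graph
paper, so that the trace space theorem \cite[Theorem 3.5]{S} is recovered as well.
We do not discuss the fractal analogs in \cite{S}.

\section{Graph paper and its diagonals}\label{sec:2}

We regard $\gp_\delta$ as a metric graph with vertices $\delta\dZ^2$, whose edges
$e$ are parameterized by arc length. When two edges $e,e'$ meet, we take
$e(0)=e'(0)$ to be the common vertex. Of the six unordered pairs of edges at a
vertex, four are perpendicular and two are collinear. We call the perpendicular
pairs \emph{corners}.

\begin{definition}\label{dfn:norm}
For $f\in L^2_\loc(\gp_\delta)$ let
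\begin{align*}
  A_\delta(f)&=\sum_e\int_0^\delta\!\int_0^\delta
     \frac{|f(e(s))-f(e(t))|^2}{|s-t|^2}\,dsdt,\\
  C_\delta(f)&=\sum_{\text{corners }\{e,e'\}}\int_0^\delta
     |f(e(s))-f(e'(s))|^2\,\frac{ds}{s},
\end{align*}
and let $S_\delta(f)$ be the sum of the integrals in the second line over the
collinear pairs. The space $H^{1/2}(\gp_\delta)$ is defined by the finiteness of
\begin{equation}\label{eq:norm}
  \|f\|^2_{H^{1/2}(\gp_\delta)}=A_\delta(f)+C_\delta(f)+S_\delta(f).
\end{equation}
\end{definition}

This is \cite[Definition 2.1]{S} for the graph $\gp_\delta$. The expanded formula
\cite[(2.12)]{S} lists only two of the four corners at each vertex. By the
triangle inequality, a corner that it omits is controlled by a listed corner and
a collinear pair, so the two versions are equivalent uniformly in $\delta$. We
also note that
\begin{equation}\label{eq:SC}
  S_\delta(f)\leqslant C_\delta(f).
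\end{equation}
Indeed, if $p_1,\dots,p_4$ (with $p_5=p_1$) are the values of $f$ at distance $s$
from a vertex, in cyclic order, then
$\sum_i|p_i-p_{i+1}|^2=|p_1-p_3|^2+|p_2-p_4|^2+|p_1-p_2+p_3-p_4|^2$.

The \emph{diagonals} are the lines
\[
  \gamma_a^\pm(t)=(a\pm t,\,t),\qquad a\in\dR.
\]
Each of the two maps $(a,t)\mapsto\gamma_a^\pm(t)$ preserves area, and
differentiation in $t$ corresponds to $D_\pm=\partial_y\pm\partial_x$, where
\begin{equation}\label{eq:D}
  |D_+F|^2+|D_-F|^2=2|\nabla F|^2.
\end{equation}
A null family of diagonals meets $\gp_\delta$ in a set of length zero.
Conversely, a subset of $\gp_\delta$ of length zero is missed by almost every
diagonal.

If $a\notin\delta\dZ$, then $\gamma=\gamma_a^\pm$ avoids the vertices and crosses
$\gp_\delta$ at times $\dots<t_j<t_{j+1}<\cdots$. Put
\begin{equation}\label{eq:R}
  R_\delta^\pm(f,a)=\sum_j
   \frac{|f(\gamma(t_{j+1}))-f(\gamma(t_j))|^2}{t_{j+1}-t_j}.
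\end{equation}

\begin{lemma}\label{lem:corner}
For every $f\in L^2_\loc(\gp_\delta)$,
\begin{equation}\label{eq:corner}
  C_\delta(f)=\int_\dR R_\delta^+(f,a)\,da+\int_\dR R_\delta^-(f,a)\,da.
\end{equation}
\end{lemma}
\begin{proof}
Between consecutive crossings a diagonal cuts off a corner $\{e,e'\}$ of a
square. The two crossing points are $e(s)$ and $e'(s)$ for some $0<s<\delta$, and
$t_{j+1}-t_j=s$. So the term in \eqref{eq:R} is $|f(e(s))-f(e'(s))|^2/s$. Each
corner and each $s$ arise exactly once in this way, and for a fixed corner
$|da|=ds$.
\end{proof}

\section{The trace inequality}\label{sec:3}

Let $F\in H^1(\dR^2)$. Its mollifications $F_k$ satisfy
$\cE(F_k)\leqslant\cE(F)$ and converge to $F$ in $W^{1,2}_\loc$. The trace
$T_\delta F$ is, as usual, the limit of $F_k$ in $L^2_\loc(\gp_\delta)$. It exists
because of the elementary bound
$\int_0^1|u(x,0)|^2dx\leqslant2\int_{[0,1]^2}(|u|^2+|\partial_yu|^2)$ and its
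translates and rotations. We recall the standard fact that the trace can be read
off along transversal lines.

\begin{lemma}\label{lem:rep}
Every $F\in H^1(\dR^2)$ has a representative that is continuous on $\gamma_a^+$
for almost every $a$. Any such representative equals $T_\delta F$ almost
everywhere on $\gp_\delta$.
\end{lemma}
\begin{proof}
Pass to a subsequence with $\sum_k\|F_k-F\|^2_{W^{1,2}(B)}<\infty$ for every disk
$B$. By Fubini's theorem, for almost every $a$ the functions $F_k\circ\gamma_a^+$
converge in $W^{1,2}_\loc(\dR)$, hence locally uniformly. So $\lim F_k$ is a
representative of the required kind, and it equals $T_\delta F$ almost everywhere
on $\gp_\delta$. On almost every $\gamma_a^+$, any other such representative agrees
with this one almost everywhere, and so everywhere.
\end{proof}

\begin{theorem}\label{thm:trace}
If $F\in H^1(\dR^2)$, then $C_\delta(T_\delta F)\leqslant2\cE(F)$ and
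$A_\delta(T_\delta F)\leqslant8\cE(F)$. Hence, by \eqref{eq:SC},
\begin{equation}\label{eq:trace}
  \|T_\delta F\|^2_{H^{1/2}(\gp_\delta)}\leqslant12\,\cE(F).
\end{equation}
\end{theorem}
\begin{proof}
By mollification and Fatou's lemma we may assume that $F$ is smooth. The
Cauchy--Schwarz inequality gives
$R_\delta^\pm(F,a)\leqslant\int_\dR|D_\pm F(\gamma_a^\pm(t))|^2dt$, so the first
bound follows from \eqref{eq:corner} and \eqref{eq:D}.

For the second, consider the edge $e=[0,\delta]\times\{0\}$, and let $\Delta$ be
the right isosceles triangle above it with hypotenuse $e$. For $0<a<b<\delta$ the
diagonals $\gamma_a^+$ and $\gamma_b^-$ meet in $\Delta$ at height $h=(b-a)/2$.
Going up one and down the other gives
\[
  \frac{F(b,0)-F(a,0)}{b-a}=\frac{H_+(a,h)-H_-(b,h)}{2},
  \qquad H_\pm(a,h)=\frac1h\int_0^hD_\pm F(\gamma_a^\pm(t))\,dt.
\]
So the term of $e$ in $A_\delta$ is at most
$\iint_{0<a<b<\delta}(|H_+(a,h)|^2+|H_-(b,h)|^2)\,dadb$. Hardy's inequality
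$\int_0^L|h^{-1}\int_0^hg|^2dh\leqslant4\int_0^L|g|^2$ yields
\[
  \iint_{0<a<b<\delta}|H_+(a,h)|^2\,dadb
  =2\int_0^\delta\!\int_0^{(\delta-a)/2}|H_+(a,h)|^2\,dhda
  \leqslant8\int_\Delta|D_+F|^2,
\]
and symmetrically for $H_-$. Thus the term of $e$ is at most
$16\int_\Delta|\nabla F|^2$. Averaging with the same bound for the triangle below
$e$, it is at most $8$ times the energy in the square that has $e$ as a diagonal.
The same holds for every edge, and these squares tile the plane.
\end{proof}

\section{The characterization of finite energy}\label{sec:4}

Fix an integer $m\geqslant2$. From now on in this section a subscript $n\in\dZ$ on
$T$, $C$ or $R$ stands for $\delta=m^n$. A sequence
$f_n\in L^2_\loc(\gp_{m^n})$ is \emph{consistent} if $f_k$ restricts to $f_n$
whenever $k<n$. If one works modulo constants, as in \cite{S}, one first chooses
the representatives with mean zero on $[0,1]\times\{0\}$.

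\begin{theorem}\label{thm:main}
a) If $F\in H^1(\dR^2)$, then
\[
  \sup_{n\in\dZ}\|T_nF\|^2_{H^{1/2}(\gp_{m^n})}\leqslant12\,\cE(F).
\]

b) Let $f_n$ be a consistent sequence with $\sup_nC_n(f_n)<\infty$, as is the case
if the norms $\|f_n\|_{H^{1/2}(\gp_{m^n})}$ are bounded. Then there is a unique
$F\in H^1(\dR^2)$ with $T_nF=f_n$ for all $n$. The numbers $C_n(f_n)$ are
nondecreasing as $n\to-\infty$, and
\begin{equation}\label{eq:main}
  2\,\cE(F)=\lim_{n\to-\infty}C_n(f_n)
  \leqslant\sup_{n\in\dZ}\|f_n\|^2_{H^{1/2}(\gp_{m^n})}.
\end{equation}
\end{theorem}
\begin{proof}
Part a) is \eqref{eq:trace}. For b), represent all the $f_n$ by one Borel function
$f$ on the countable union of lines $\bigcup_n\gp_{m^n}$.

Fix a diagonal $\gamma=\gamma_a^\pm$ with $a\notin\dZ[1/m]$. Let $u_n$ be the
function on $\dR$ that equals $f\circ\gamma$ at the times when $\gamma$ crosses
$\gp_{m^n}$ and is affine in between. Then $\int|u_n'|^2=R_n^\pm(f,a)$. If $k<n$,
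then on each interval between these times $u_n'$ is constant and $u_k'-u_n'$ has
integral zero. Hence
\begin{equation}\label{eq:pyth}
  R_k^\pm(f,a)=R_n^\pm(f,a)+\int_\dR|u_k'-u_n'|^2\,dt.
\end{equation}
So $R_n^\pm(f,a)$ and $C_n(f_n)$ are nondecreasing as $n\to-\infty$. By
\eqref{eq:corner} and monotone convergence, $R_n^\pm(f,a)$ has a finite limit for
almost every $a$. For such $a$, \eqref{eq:pyth} shows that $u_n'$ converges in
$L^2(\dR)$. Since $u_n(0)=f(a,0)$ for all $n$, the $u_n$ converge pointwise to a
locally absolutely continuous function $u$. It equals $f\circ\gamma$ at the
crossing times of every level, and $\int|u'|^2=\lim R_n^\pm(f,a)$.

Define $F_\pm(\gamma_a^\pm(t))=u(t)$ and $G_\pm(\gamma_a^\pm(t))=u'(t)$, with the
value $0$ on the exceptional diagonals. These functions are measurable, since
$u_n(t)$ is jointly measurable in $(a,t)$. We have $F_\pm=f$ almost everywhere on
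each graph paper line, and
\begin{gather}
  F_\pm(a\pm y,y)=f(a,0)+\int_0^yG_\pm(a\pm t,t)\,dt
   \qquad\text{for almost every $a$ and all $y$},\label{eq:primitive}\\
  \|G_+\|_2^2+\|G_-\|_2^2=\lim_{n\to-\infty}C_n(f_n).\label{eq:G}
\end{gather}

We claim that $F_+=F_-$ almost everywhere. As a function of $a$, the right side of
\eqref{eq:primitive} lies in $L^2_\loc(\dR)$. When $y$ is replaced by $y'$, it
changes by at most $|y-y'|^{1/2}\|G_\pm\|_2$ in $L^2(\dR)$. Translation is
continuous in $L^2_\loc(\dR)$, so $y\mapsto F_+(\cdot,y)$ and
$y\mapsto F_-(\cdot,y)$ are continuous curves in $L^2_\loc(\dR)$. For $y$ in the
dense set $\dZ[1/m]$ both equal $f(\cdot,y)$. So they are equal for all $y$, which
proves the claim.

Thus $F=F_+$ lies in $L^2_\loc(\dR^2)$, and by \eqref{eq:primitive} both
$D_+F=G_+$ and $D_-F=G_-$ hold in the sense of distributions. Now \eqref{eq:D} and
\eqref{eq:G} give $F\in H^1(\dR^2)$ and \eqref{eq:main}, and Lemma \ref{lem:rep}
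gives $T_nF=f_n$. The same lemma gives uniqueness, because a continuous function
on a diagonal is determined by its values at the dense set of crossings.
\end{proof}

Applying b) to the traces of a given function, we see that
$C_n(T_nF)\uparrow2\cE(F)$ for every $F\in H^1(\dR^2)$. The full norms also
converge.

\begin{corollary}\label{cor:limit}
For every $F\in H^1(\dR^2)$,
\[
  \lim_{n\to-\infty}\|T_nF\|^2_{H^{1/2}(\gp_{m^n})}=5\,\cE(F).
\]
\end{corollary}
\begin{proof}
The space $C_c^\infty(\dR^2)$ is dense for the seminorm $\cE^{1/2}$: subtract the
mean on a large annulus, cut off there using Poincar\'e's inequality, and mollify.
By the uniform bound \eqref{eq:trace} we may therefore assume $F\in C_c^\infty$.
Let $v$ be a vertex of $\gp_\delta$. By Taylor's formula, up to errors
$O(\delta^3)$, the two edges leading right and up from $v$ contribute
$\delta^2|\nabla F(v)|^2$ to $A_\delta$, and the pairs at $v$ contribute
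$2\delta^2|\nabla F(v)|^2$ to each of $C_\delta$ and $S_\delta$. Only
$O(\delta^{-2})$ vertices contribute, so we obtain a Riemann sum for $5\cE(F)$
with error $O(\delta)$.
\end{proof}

For the variant \cite[(2.12)]{S} of the norm, the same argument gives the limit
$3\cE(F)+\|D_-F\|_2^2$.

\section{Extension from a single graph paper}\label{sec:5}

To identify $H^{1/2}(\gp_\delta)$ as the exact trace space, Theorem
\ref{thm:trace} must be supplemented by an extension operator. Ours is built from
averages over boundary arcs, as are the operators of Gagliardo \cite{Ga} and of
Babu\v ska and Suri \cite{BS}. The averages are combined by inclusion and
exclusion, in the spirit of Gordon's blending interpolation \cite{Go}. Below, $c$
denotes various absolute constants.

\begin{theorem}\label{thm:ext}
There is a linear map $E:H^{1/2}(\gp_\delta)\to H^1(\dR^2)$ with $T_\delta Ef=f$
and $\cE(Ef)\leqslant c\|f\|^2_{H^{1/2}(\gp_\delta)}$.
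\end{theorem}
\begin{proof}
By scaling we may take $\delta=1$. For a square $Q$ of the graph paper, let $\rho$
be the distance along $\partial Q$, and put
\[
  B_Q=\int_{\partial Q}\int_{\partial Q}\frac{|f(p)-f(q)|^2}{\rho(p,q)^2}\,dpdq.
\]
Then $B_Q$ is at most $c$ times the sum of the four edge terms and the four corner
terms of $Q$; the computation is essentially that of \cite[Section 2]{S}. For
$p=e(s)$ and $q=e'(t)$ on adjacent sides we have $\rho=s+t$. Insert the value
$f(e'(s))$, and use $\int_0^1(s+t)^{-2}dt\leqslant1/s$ and $s+t\geqslant|s-t|$. For
opposite sides, insert the value at a point of a third side and average over that
point. This reduces to the adjacent case, because $\rho(p,q)\geqslant1$ while all
distances are at most $2$. Hence
$\sum_QB_Q\leqslant c\|f\|^2_{H^{1/2}(\gp_1)}$.

Take $Q=[0,1]^2$, and parameterize $\partial Q$ counterclockwise by arc length
modulo $4$, starting at the origin. The two diagonals through an interior point
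$z=(x,y)$ meet $\partial Q$ at the parameters
\begin{equation}\label{eq:points}
  x-y,\qquad x+y,\qquad 2-x+y,\qquad 4-x-y.
\end{equation}
These points divide $\partial Q$ into arcs $I_1,\dots,I_4$ of lengths $2y$,
$2(1-x)$, $2(1-y)$, $2x$. So the length of $I_i$ is twice the distance from $z$ to
the $i$th side. For nonempty $K\subset\{1,2,3,4\}$, let $\ell_K$ be the length of
$I_K=\bigcup_{i\in K}I_i$, and let $M_K(z)$ be the mean of $f$ over $I_K$. Define
\begin{equation}\label{eq:ext}
  Ef(z)=\sum_{K\neq\emptyset}(-1)^{|K|+1}M_K(z).
\end{equation}
Do the same in every square, and put $Ef=f$ on $\gp_1$.

We first estimate the energy. The points \eqref{eq:points} are affine functions of
$z$, so $M_K$ is continuous and locally in $W^{1,2}$ inside $Q$. Differentiating
and using Cauchy--Schwarz,
\[
  |\nabla M_K|^2\leqslant c\sum_p\frac{|f(p)-M_K|^2}{\ell_K^2}
  \leqslant c\sum_p\frac1{\ell_K^3}\int_{I_K}|f(p)-f(q)|^2\,dq,
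\]
where $p=p(z)$ runs over the endpoints of $I_K$. Fix one of them, and let $h$ be
the vertical distance from $z$ to $p$. The change of variables $z\mapsto(p,h)$ is
injective and preserves area. Both arcs ending at $p$ have length at least $2h$,
so $\ell_K\geqslant2h$. Also $\ell_K\geqslant\rho(p,q)$ for $q\in I_K$, since either
$I_K$ is connected or $\ell_K=2$. As
$\int_0^\infty\max(2h,\rho)^{-3}dh=\frac34\rho^{-2}$, we obtain
$\int_Q|\nabla M_K|^2\leqslant cB_Q$, and hence $\int_Q|\nabla Ef|^2\leqslant cB_Q$.

Next let $z$ tend along a diagonal to a Lebesgue point $p$ of $f$ in the interior
of the $i$th side. Then $I_i$ has $p$ as an endpoint and shrinks to $p$, so
$M_{\{i\}}\to f(p)$. The other three arcs have lengths bounded below, so
$M_{K\cup\{i\}}-M_K\to0$ for every nonempty $K$ not containing $i$. These terms
have opposite signs in \eqref{eq:ext}, and so $Ef(z)\to f(p)$.

Thus on almost every diagonal $Ef$ is continuous, and between crossings it is
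locally absolutely continuous with square integrable derivative. It is therefore
locally absolutely continuous on the whole diagonal, and \eqref{eq:primitive}
holds with $F_\pm=Ef$ and with $G_\pm=D_\pm Ef$ computed square by square. Hence
$Ef\in H^1(\dR^2)$ and $\cE(Ef)\leqslant c\sum_QB_Q$. Finally $T_\delta Ef=f$ by
Lemma \ref{lem:rep}.
\end{proof}

\end{document}
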